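\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title{Connectedness of moduli of wild cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cyclic covers of degree $p^n$ of the projective line in characteristic $p$ with given conductors $d_1,\dots,d_n$ form a moduli space which is usually reducible. We decide exactly when it is connected, for all $p$ and $n$ in the range $d_i-1\geq p(d_{i-1}-1)$, and for all conductors when $n\leq2$. In that range it is connected whenever $d_1\geq2p-1$.

The main tool is an existence theorem for families of constant genus in which branch points with prescribed ramification collide. An appendix contains the computation of a determinant and two counting arguments.
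\end{abstract}

\maketitle

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $Y\to\mathbf P^1_k$ be a $\mathbf Z/p^n\mathbf Z$-cover with $Y$ smooth and connected. For $1\leq i\leq n$, write $e_i(x)$ for the conductor at $x\in\mathbf P^1$ of the subcover of degree $p^i$. It is $0$ if this subcover is unramified at $x$, and one more than its last upper ramification break otherwise. The integers $d_i=\sum_xe_i(x)$ determine the genus:
\begin{equation}
\label{genus}
2g(Y)-2=-2p^n+\sum_{i=1}^n(p^i-p^{i-1})\,d_i .
\end{equation}
For $d=(d_1,\dots,d_n)$, let $\A_d$ be the moduli stack of curves equipped with an action of $\mathbf Z/p^n\mathbf Z$ having rational quotient and conductors $d$. We always assume that it is nonempty.

Wild branch points can run into each other in a family of smooth curves. The irreducible components of $\A_d$ may therefore meet, and one would like to know when $\A_d$ is connected.

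\bigskip

For $n=1$ the components were found by Pries and Zhu \cite{PZ}. Dang (\cite{D1}, \cite{D2}) proved that the space is connected once $d_1$ exceeds a bound cubic in $p$, and that it is disconnected for $p\geq5$ and $4\leq d_1\leq2p-2$. For general $n$, Dang and Hippold \cite{DH} described the components and obtained disconnectedness for $p\geq5$ and small $d_1$. We know of no earlier general criterion for the connectedness of a reducible $\A_d$ with $n\geq2$.

Our answer is expressed in terms of the numbers
$$
N_i=p\,d_{i-1}-d_i\qquad(2\leq i\leq n).
$$
The conductors of a cover with a single branch point satisfy $N_i\leq p-1$. In this range the problem has the following solution.

\begin{thm}
\label{main}
Suppose that $n\geq2$ and that $N_i\leq p-1$ for all $i$.
\begin{enumerate}
\item For $p$ odd, $\A_d$ is connected if and only if either $d_1\geq2p-1$, or $d_1\leq3$ and $N_i\geq p-2$ for all $i$.
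\item For $p=2$, $\A_d$ is disconnected if and only if $d_1=2$ and the sequence $N_2,\dots,N_{n-1}$ has a negative term, the first of which is odd.
\end{enumerate}
\end{thm}

For covers of degree $p^2$ no restriction on $d$ is needed.

\begin{thm}
\label{two}
Let $n=2$. If $p=2$, then $\A_d$ is connected. If $p$ is odd, put $E=(p-1)\lfloor d_1/2\rfloor-N_2$. Then $\A_d$ is connected if and only if one of the following holds:
\begin{enumerate}
\item $d_1\geq2p-1$ and $d_2>(p-\frac12)\,d_1$;
\item $E=0$, or $E=1$ and $d_1$ is even or equal to $3$.
\end{enumerate}
\end{thm}

Large values of the $N_i$ can also be allowed for arbitrary $n\geq1$.

\begin{thm}
\label{large}
If $d_1\geq2p-1$ and $\sum_{i=2}^n\max(N_i,0)<d_1/4$, then $\A_d$ is connected.
\end{thm}

For $n=1$ the sum is empty, and this closes the gap between Dang's two bounds. An example given before the appendix shows that $N_i\leq p-1$ cannot be replaced by $N_i\leq p$ in Theorem~\ref{main}, however large $d_1$ is.

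\bigskip
\bigskip

We first recall how conductors are computed. Let $L$ be a field of Laurent series over an algebraically closed field of characteristic $p$. For a Witt vector $w=(w_1,\dots,w_i)\in W_i(L)$, put
$$
\|w\|=\max_j\ p^{i-j}\,\mathrm{pole}(w_j),
\qquad
D_i(w)=\sum_{j=1}^iw_j^{p^{i-j}-1}dw_j ,
$$
where $\mathrm{pole}(w_j)\geq0$ is the order of the pole. Since the Witt addition polynomials are weighted homogeneous, the vectors with $\|w\|\leq u$ form a subgroup. Call $w$ \emph{reduced} if all exponents in the polar parts of its components are prime to $p$. If $w$ is reduced and $\|w\|>0$, then the extension $Fy-y=w$ has conductor $\|w\|+1$ (Schmid \cite{Sch}, Brylinski \cite{Bry}, Garuti \cite{Ga}, Theorem~1). In that case $D_i(w)$ has a pole of order exactly $\|w\|+1$, because its polar terms have distinct orders.

The map $D_i$ is additive and kills $FW_i(L)$ (\cite{Se}). If $\C$ denotes the Cartier operator, then $\C D_i(w)=D_{i-1}(w_1,\dots,w_{i-1})$.

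\begin{lemma}
\label{cond}
If $\|w\|\leq pu$ and $D_i(w)$ has a pole of order at most $u+1$, then the conductor of $w$ is at most $u+1$.
\end{lemma}

\noindent
Proof: Remove the $p$-th powers from the polar parts of $w_1,w_2,\dots$ in turn, by subtracting vectors $V^{j-1}[\beta^p]$. This gives $w=w'+Fb$ with $w'$ reduced, $\|w'\|\leq\|w\|$ and $p\|b\|\leq\|w\|$. The vectors $w$ and $w'+b$ define the same character. By induction on $\|w\|$, the conductor of any vector $w$ is therefore at most $\|w\|+1$. Under our hypotheses $\|b\|\leq u$, and $D_i(w')=D_i(w)$ gives $\|w'\|\leq u$.

\bigskip

To a branch point we attach its vector of conductors $e=(e_1,\dots,e_n)$. We put $e_0=0$ and call
$$
\nu_i(e)=p\,e_{i-1}-e_i
$$
the \emph{defect} of $e$ at level $i$. Defects are additive in $e$ and determine it. If $s$ is the first index with $e_s>0$, we say that $e$ is \emph{new} at level $s$ and \emph{old} at the levels $i>s$. By the conductor formula, a nonzero vector occurs if and only if $e_s\not\equiv1\bmod p$ and, for each $i>s$,
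$$
\nu_i=p-1,\qquad\text{or}\qquad\nu_i<p-1\ \text{ and }\ \nu_i\not\equiv-1\bmod p .
$$
Such vectors will simply be called \emph{points}. A point is \emph{generic} if $e_s\leq p$ and $\nu_i\geq0$ for all $i>s$; this is the absence of essential ramification of \cite{Pop}. It is \emph{plain} if $\nu_i=0$ for all $i>s$. We write $Z_s$ for the plain point which is new at level $s$ with $e_s=p$. Its only nonzero defect is $\nu_s=-p$.

The \emph{type} of a cover is the multiset of its points, and a type is generic if all its points are. The \emph{truncation} of a family of points at level $i$ is obtained by keeping the first $i$ coordinates and discarding zero vectors. For a family $S=(e^a)$ we write $\nu_i(S)=\sum_a\nu_i(e^a)$. Thus a type $M$ for $d$ has $\nu_i(M)=N_i$.

The covers of type $M$ form a stratum $\A_M$ of $\A_d$. It is irreducible, being parametrized by the positions of the branch points and the coefficients of a reduced Witt vector (cf.~\cite{DH}). We write $M\sim M'$, and call the two types \emph{equivalent}, if their strata lie in the same connected component.

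\bigskip

Equivalences will be produced from differential forms. Let $K$ be an algebraic closure of $k((\varepsilon))$, with valuation ring $\OO$ and maximal ideal $\mm$. A function in $K(t)$ is called \emph{integral} if its Gauss norm is at most $1$, and a bar denotes reduction.

\begin{defn}
A family of points $S=(e^a)$ \emph{collides} if there are distinct positions $x_a\in\mm$ and forms
$$
\omega_i=\frac{P_i\,dt}{f_i},\qquad f_i=\prod_a(t-x_a)^{e_i^a}\qquad(1\leq i\leq n),
$$
regular at $\infty$, such that $P_i\in\OO[t]$, $P_i(0)$ is a unit whenever $f_i\neq1$, and $\C\omega_i=\omega_{i-1}$, where $\omega_0=0$.
\end{defn}

\begin{prop}
\label{deform}
If $S$ collides, then its sum $e$ is a point. If $M$ is a type containing $S$, and $M'$ is obtained from $M$ by replacing $S$ with $e$, then the closure of $\A_M$ meets $\A_{M'}$. In particular $M\sim M'$.
\end{prop}

\noindent
Proof: Put $u_i^a=\max(e_i^a-1,0)$ and $g_i=\prod_a(t-x_a)^{u_i^a}$. Note that $u_i^a\geq pu_{i-1}^a$ and $e_i^a\leq pu_i^a$. We construct functions $w_i=B_i/g_i^p$, vanishing at $\infty$, with $D_i(w_1,\dots,w_i)=\omega_i$, where $B_i\in\OO[t]$ involves only exponents prime to $p$.

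Given $w_1,\dots,w_{i-1}$, the form
$$
\omega_i-\sum_{j<i}w_j^{p^{i-j}-1}dw_j
$$
is integral and killed by $\C$. Both $w_j$ and $dw_j$ have a pole of order at most $pu_j^a$ at $x_a$. So the form has a pole of order at most $pu_i^a$ there, and it has no other poles. It is therefore $A\,dt/g_i^p$, where $A\in\OO[t]$ has degree at most $p\deg g_i-2$ and no exponent congruent to $-1$ modulo $p$. Integrating $A$ term by term gives $B_i$.

By Lemma~\ref{cond}, the conductors of $w=(w_1,\dots,w_n)$ at $x_a$ are at most the $e_i^a$. The vector $\bar w$ is a reduced vector of polynomials in $1/t$, and $\bar\omega_i$ has a pole of order exactly $e_i$ at $0$. So the conductors of $\bar w$ at $0$ are the $e_i$, and $e$ is a point.

Add to $w$ a vector over $k(t)$ realizing the other points of $M$ at places of $k^\times$. The resulting cover is defined, with smooth generic fibre, over a finite extension $R$ of $k[[\varepsilon]]$. The normalization of $\mathbf P^1_R$ in it has a reduced and irreducible special fibre, birational to a cover of type $M'$. The geometric genus of this fibre is at most its arithmetic genus, which is the genus of the generic fibre. By (\ref{genus}), all our bounds on the conductors are equalities. Hence the generic fibre has type $M$ and the special fibre is smooth.

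\bigskip

Collisions are built one level at a time. In simple cases the new form can be written down.

\begin{lemma}
\label{step}
Suppose that the truncation of $S$ at level $n-1$ collides (an empty condition if $n=1$). Give the new points of level $n$ further distinct positions in $\mm$, and put $h=\prod_a(t-x_a)^{\nu_n(e^a)}$. Suppose that the positive exponents in $h$ have sum at most $p-1$, and that either $\deg h=p-1$ or $h\,dt$ is exact. Then $S$ collides.
\end{lemma}

\noindent
Proof: We have $f_n=f_{n-1}^p/h$. Choose a monic polynomial $Q$ with roots in $\mm$ such that $Qh$ is a polynomial of degree $p-1$. Then $\C(Qh\,dt)=dt$, so
$$
\eta=\frac{QP_{n-1}^p\,dt}{f_n}=\Big(\frac{P_{n-1}}{f_{n-1}}\Big)^pQh\,dt
$$
satisfies $\C\eta=\omega_{n-1}$ and is regular at $\infty$. If $\deg h=p-1$, then $Q=1$ and we take $\omega_n=\eta$. Otherwise $Q(0)\in\mm$ and $dt/f_n$ is exact, and we take $\omega_n=\eta+dt/f_n$.

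\begin{cor}
\label{lists}
Suppose that the truncation of $S$ at level $n-1$ collides. Then $S$ collides if the list of its nonzero defects at level $n$ is one of the following:
\begin{itemize}
\item[(a)] positive integers with sum at most $p-1$;
\item[(b)] $(\nu)$, or $(\nu,-p)$ with $\nu\neq p-1$;
\item[(c)] $(-a,-b)$ with $a,b\leq p$ and $a+b\geq p+2$;
\item[(d)] $(\nu-1,1,-e)$ with $2\leq e\leq\nu\leq p-1$;
\item[(e)] $(-3,-(e-2),-(p-1))$ with $4\leq e\leq p$.
\end{itemize}
\end{cor}

\noindent
Proof: In the first three cases, either $\deg h=p-1$ or $h$ is a $p$-th power times a polynomial of degree at most $p-2$. So any positions will do.

For the other two, let $1\leq a,b\leq p-2$ with $a+b\geq p-1$, and put $j=p-1-a\in[1,b]$. The polynomial $t^a(t-1)^b(t-\lambda)$ has degree less than $2p-1$. Its coefficient of $t^{p-1}$ is $\pm\big(\binom b{j-1}+\lambda\binom bj\big)$. It is therefore a derivative for $\lambda=-j/(b-j+1)$, an element of $\mathbf F_p$ different from $0$ and $1$. Take $(a,b)=(\nu-1,p-e)$ in case (d) and $(a,b)=(p-3,p+2-e)$ in case (e). At most two of the three positions are prescribed, so we can make the three an affine image of $(0,1,\lambda)$ inside $\mm$.

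\bigskip

We recover the consequence of Pop's deformation (\cite{Pop}, \cite{DH}) that we need.

\begin{cor}
\label{generic}
Every type is equivalent to a generic one. If the type has a point which is new at level $s$ with $e_s>p$, or old at level $s$ with $\nu_s<0$, then the generic type can be chosen to contain $Z_s$.
\end{cor}

\noindent
Proof: Such a point is the sum of $Z_s$ and a point $e'$ with $\nu_s(e')\neq p-1$. The pair $(e',Z_s)$ collides, by (a) and (b) applied at each level. Repeat as long as possible.

\bigskip

The next lemma starts a collision at the first level. It rests on a familiar construction of logarithmic forms with a single zero (cf.~\cite{GM}, \cite{He}). For a family of points which are new at level $1$, put $m_a=e_1^a-1$ and $m(S)=\sum_am_a$.

\begin{lemma}
\label{one}
Let $n=1$ and let $S$ be a family of generic points which is minimal for the property $m(S)\geq p$. Then $S$ collides.
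\end{lemma}

\noindent
Proof: By minimality, $\rho=m(S)-p$ is smaller than every $m_a$, and every proper subfamily has $m\leq p-1$. Let $c_1,\dots,c_q$ be the $m_a$ followed by $\rho$ copies of $-1$. Their sum is $p$, and no proper nonempty subsum is divisible by $p$. With $z_q=0$, the $q-2$ homogeneous equations
$$
\sum_lc_lz_l^j=0\qquad(1\leq j\leq q-2)
$$
have a nonzero solution over $k$. The equation with $j=0$ holds as well. If two of the $z_l$ were equal, grouping equal values would give a nonzero vector in the kernel of an invertible Vandermonde matrix. So the $z_l$ are distinct, and $\sum_lc_l/(t-z_l)$ is a nonzero constant multiple of $1/\prod_l(t-z_l)$.

It follows that the differential of $\prod_l(t-z_l)^{-c_l}$ is a nonzero multiple of $dt/\prod_a(t-z_a)^{m_a+1}$. Apply Lemma~\ref{step} with $x_a=\varepsilon z_a$.

\bigskip

We come to the main step. When old points collide, their defects at the next level add up, and the sum may exceed $p-1$. New points must then be drawn into the collision. We show that any minimal supply of generic new points suffices. Dang \cite{D3} proved that a deformation of a subcover always extends to the whole cover; what we need here is to prescribe the type of the extension. As in the work of Obus and Wewers \cite{OW}, we control the reduction through finitely many coefficients of an expansion at infinity.

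\begin{prop}
\label{collide}
Let $n\geq2$. Let $S$ be a nonempty family of points which are old at level $n$, with $0\leq\nu_n\leq p-1$, whose truncation at level $n-1$ collides. Let $T$ be a family of points which are new at level $n$, with $e_n\leq p$. Put $\nu=\nu_n(S\cup T)$, and suppose that
$$
\nu\leq p-1,\qquad\nu+e_n^b>p-1\quad\text{for all }b\in T .
$$
Then $S\cup T$ collides.
\end{prop}

\noindent
Proof: The hypotheses give $0\leq\nu\leq p-1$. Put $\delta=\deg f_{n-1}$ and $\Delta=\deg f_n=p\delta-\nu$.

The forms of a collision of the truncation are determined by the last one,
$$
\omega_{n-1}=\sum_{a\in S}\ \sum_{j\geq1}\frac{\beta_{a,j}\,dt}{(t-x_a)^{j+1}} .
$$
The Cartier operator acts on this sum term by term. So the bounds on the poles of the iterates $\C^l\omega_{n-1}$, together with $\C^{n-1}\omega_{n-1}=0$, only say that certain $\beta_{a,j}$ vanish. The tuples $\sigma=(x_a,\beta_{a,j})$ subject to these conditions, with distinct $x_a$, form an open subvariety $\Sigma$ of an affine space. The collisions form a nonempty subset of $\Sigma(K)$ which is open for the valuation topology.

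Introduce positions $x_b$ for $b\in T$ and coefficients $\gamma_{c,j}$, and put $\omega_n=\eta+\theta$, where
\begin{equation}
\label{theta}
\eta=\sum_{a,j}\frac{\beta_{a,j}^p\,dt}{(t-x_a)^{pj+1}},
\qquad
\theta=\sum_{c\in S\cup T}\ \sum_{\substack{0<j<e_n^c\\ p\nmid j}}\frac{\gamma_{c,j}\,dt}{(t-x_c)^{j+1}} .
\end{equation}
Then $\C\omega_n=\omega_{n-1}$, and $\omega_n=P_n\,dt/f_n$ for a polynomial $P_n$ of degree at most $\Delta-2$. Each $a\in S$ contributes $e_n^a-e_{n-1}^a$ parameters to $\theta$, and each $b\in T$ contributes $e_n^b$, counting its position. The total is $\Delta-\delta$, which is also the cardinality of
$$
J=\{\,j:\ 0<j<\Delta,\ p\nmid j\,\}.
$$
Write $\tau_j(\omega)$ for the coefficient of $t^{-j-1}dt$ in the expansion of a form $\omega$ at infinity. The following is proved in the appendix.

\begin{claim}
\label{dom}
For general $(x_a)_{a\in S}$, the map $(x_b,\gamma_{c,j})\mapsto(\tau_j(\theta))_{j\in J}$ is dominant.
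\end{claim}

As $\eta$ depends only on $\sigma$, the pairs $\big(\sigma,(\tau_j(\omega_n))_{j\in J}\big)$ obtained from distinct positions contain a dense Zariski open subset of $\Sigma\times\mathbf A^J$. Such a subset meets every nonempty set which is open for the valuation topology. We may therefore choose the parameters so that $\sigma$ is a collision and $\tau_j(\omega_n)$ is a unit for all $j\in J$.

For the remaining indices we have $\tau_{pj}(\omega_n)=\tau_j(\omega_{n-1})^p\in\OO$. If $\Delta-1\notin J$, then $\Delta-1=p(\delta-1)$, and $\tau_{\delta-1}(\omega_{n-1})\equiv P_{n-1}(0)$ is a unit. In all cases, then, $\tau_j(\omega_n)\in\OO$ for $j<\Delta$, and $\tau_{\Delta-1}(\omega_n)$ is a unit.

The polynomial $P_n$ is the polynomial part of $f_n\sum_{j<\Delta}\tau_j(\omega_n)t^{-j-1}$. Its Gauss norm is thus at most that of $f_n$, wherever the $x_b$ lie. So $\omega_n$ is integral, and the pole of $\bar\omega_n$ at $0$ has order at most
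$$
\Delta-\sum_{b\in T,\ x_b\notin\mm}e_n^b .
$$
On the other hand, $\C\bar\omega_n=\bar\omega_{n-1}$ has a pole of order $\delta$ at $0$. So $\bar\omega_n$ has one of order at least $p(\delta-1)+1=\Delta-(p-1-\nu)$. Every $e_n^b$ exceeds $p-1-\nu$, hence every $x_b$ lies in $\mm$. Consequently $P_n\in\OO[t]$, and $P_n(0)\equiv\tau_{\Delta-1}(\omega_n)$ is a unit.

\bigskip

We now use a copy of $Z_s$ to carry defects from one point to another. By Proposition~\ref{deform}, two colliding families with the same sum can replace each other in a type without changing its equivalence class.

\begin{prop}
\label{carry}
Let $M$ and $M'$ be generic types for $d$ which contain $Z_s$ and have the same truncation at level $s$, with no defect $p-1$ at level $s$. Suppose that this truncation has $r+1$ points, where $r\geq1$, and that $N_i\leq(p-1)r$ for all $i>s$. Then $M\sim M'$.
\end{prop}

\noindent
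Proof: Fix a copy $Z$ of $Z_s$, and call the other $r$ points of the truncation the \emph{carriers}. Any generic truncation at a level $i\geq s$ which extends the given one can be completed as follows. At a level $j>i$ with $N_j\geq0$, spread the defect $N_j$ over the carriers, giving each at most $p-1$. If $N_j<0$, add $\lceil-N_j/p\rceil$ copies of $Z_j$ and give the remaining defect, which lies in $[0,p-1]$, to one carrier. All other old points get defect $0$. We call this a \emph{standard completion}.

We show, by descending induction on $i\geq s$, that two types as in the statement are equivalent if they have the same truncation at level $i$. This is clear for $i=n$. Assume it for some $i>s$, and fix a truncation at level $i-1$. Its extensions to level $i$ are described by the defects of the old points, that of $Z$ being $0$, and by the conductors of the new points. Let $A,B$ denote distinct old points other than $Z$, and let $\nu$ be the defect of $A$. Consider four operations.
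\begin{enumerate}
\item Move one unit of defect from $A$ to $B$, keeping both in $[0,p-1]$.
\item Delete a new point of conductor $e\leq\nu$, and replace $\nu$ by $\nu-e$.
\item Replace a new point of conductor $e$, where $\nu<e<p$, by one of conductor $p$, and replace $\nu$ by $\nu+p-e$.
\item If $\nu=p-1$ and $B$ has positive defect, delete a new point of conductor $p$, replace $\nu$ by $0$, and lower the defect of $B$ by $1$.
\end{enumerate}

We check that each preserves the equivalence class. By the induction hypothesis we may work with standard completions, using the same higher defects on both sides. Every family below consists of $Z$ (whose defect at level $i$ may change temporarily), one other old point, and at most one plain new point. At the levels other than $i$, it falls under (a) or (b) of Corollary~\ref{lists}. So we list only the defects at level $i$, in that order.

For (1), replace $(0,\nu)$ on $Z,A$ by $(1,\nu-1)$, and then $(1,\nu')$ on $Z,B$ by $(0,\nu'+1)$. All these pairs collide by (a).

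For (2), pass to $(1,\nu-1)$. The family $(1,\nu-1,-e)$ collides by (d), and it has the same sum as $(0,\nu-e)$.

For (3), replace $(0,\nu)$ by $(\nu+1,p-1,-p)$, and then $(\nu+1,p-1,-e)$ by $(0,\nu+p-e)$. Both triples collide by Proposition~\ref{collide}.

For (4), move a unit from $B$ to $Z$. Then $(1,p-1,-p)$ collides by Proposition~\ref{collide} and can be replaced by $(0,0)$.

By (2) and (3) we can arrange that all new points have conductor $p$. By (1) and (4) we can remove them for as long as the old points have total defect at least $p$. The number of new points left is then $\max(0,\lceil-N_i/p\rceil)$. Any two configurations of this kind are related by (1), and the induction is complete.

\begin{cor}
\label{unique}
Suppose that $d_1\geq2p-1$ and that $N_i\leq(p-1)(\lceil d_1/p\rceil-1)$ for all $i\geq2$. Then all generic types containing $Z_1$ are equivalent.
\end{cor}

\noindent
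Proof: The first conductors of the carriers form a partition of $d_1-p$ into $r$ parts from $[2,p]$, so $r\geq\lceil d_1/p\rceil-1\geq1$. By Proposition~\ref{carry}, the class of the type depends only on this partition, and we may use standard completions. If $p=2$ there is only one partition, so let $p$ be odd. We now name points by their first conductors. Each family that we make collide has at most one point which is not plain, so only the first level needs checking.

Given parts $a\leq p-1$ and $b\geq3$, case (c) of Corollary~\ref{lists} lets us replace $(p,a)$ by $(p-1,a+1)$, and then $(p-1,b)$ by $(p,b-1)$. The first point of each pair is plain. Hence the class depends only on $r$. If $r>\lceil d_1/p\rceil-1$, the differences between $p$ and the parts add up to at least $p$. We show that $r$ can then be lowered.

If $p\geq5$, we may assume that two of the parts are $2$ and $e-2$, with $4\leq e\leq p$. We may take the part $2$ to be plain, since the other $r-1$ carriers suffice. Replace $(p,2)$ by $(p-1,3)$, and then use (e) to replace $(p-1,3,e-2)$ by $(p,e)$.

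If $p=3$, three of the parts equal $2$, and again one of them may be taken plain. Let $\alpha$ and $\beta$ denote the higher defects of the other two. Replace $(3,2^\alpha)$ by $(3^\alpha,2)$. Then use Lemma~\ref{one} to replace $(2,2,2^\beta)$ by $(3,3^\beta)$.

\bigskip

It remains to create a copy of $Z_1$. In a generic type, define a \emph{chain} to be a sequence of subfamilies $S_1\subset\dots\subset S_n$, where $S_1$ consists of points new at level $1$ and $S_i\setminus S_{i-1}$ of points new at level $i$, such that
$$
m(S_1)\geq p,\qquad\nu_i(S_i)\leq p-1\quad(2\leq i\leq n).
$$

\begin{claim}
\label{chain}
Let $d_1\geq2p-1$. Every generic type contains a chain in each of the following cases:
\begin{itemize}
\item[(i)] $N_i\leq p-1$ for all $i$;
\item[(ii)] $n=2$ and $N_2<d_1/2$;
\item[(iii)] $\sum_i\max(N_i,0)<d_1/4$.
\end{itemize}
\end{claim}

In case (i) one can take all the points, since $m_a\geq e_1^a/2$. The other two cases are treated in the appendix.

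Old points of a generic type have nonnegative defects. We may therefore shrink a chain so that first $S_1$, then $S_2\setminus S_1$, and so on, are minimal. Lemma~\ref{one} and Proposition~\ref{collide} then show that $S_n$ collides. Its sum has first conductor greater than $p$, so by Corollary~\ref{generic} the type is equivalent to a generic one containing $Z_1$.

Corollary~\ref{unique} applies in all three cases. Indeed, $q=\lceil d_1/p\rceil$ is at least $2$, which settles (i). In the other cases,
$$
N_i<\frac{pq}2\leq\frac{pq}2+\frac{(p-2)(q-2)}2=(p-1)(q-1)+1 .
$$
Hence \emph{$\A_d$ is connected under the hypotheses of Claim~\ref{chain}}. This proves Theorem~\ref{large}.

\bigskip
\bigskip

For the converse statements we need restrictions on the points that can meet. A specialization in $\A_d$ is realized by a family over a complete discrete valuation ring $R$ with algebraically closed residue field. The quotients of this family by subgroups are smooth over $R$, and the last one is $\mathbf P^1_R$. The discriminants of the subcovers are relative divisors. So the conductor--discriminant formula shows that each point $e$ of the special fibre is the sum of the family $S$ of points of the generic fibre which specialize to it. Restrictions of the following kind are usually obtained from Hurwitz trees (\cite{D2}, \cite{D3}); we give a direct argument.

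\begin{prop}
\label{rigid}
Suppose that at least two points of $S$ are branched at level $i$, and that at most one is old at level $i$.
\begin{enumerate}
\item If none is old, then $\sum_b(e_i^b-1)\geq p$, the sum being over the new points of level $i$.
\item If $a$ is the old point, then $\nu_i(e^a)\neq p-1$ and $\nu_i(e)<0$.
\end{enumerate}
In particular, a generic point of the special fibre never splits.
\end{prop}

\noindent
Proof: We may assume $i=n$ and work over an algebraic closure of the fraction field of $R$, with $S$ in the disc $|t|<1$. Call a character \emph{integral} if it is given by a Witt vector of integral functions. This means that it is unramified at the Gauss valuation, as ours is. By partial fractions, an integral Witt vector is the sum of two integral vectors, one with all its poles in the disc and one with none there. Keeping the first, we may assume that our character $\chi$ is branched only at $S$. Put $z=1/t$.

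We use the following remark. If $\varphi$ has Gauss norm greater than $1$ and its Artin--Schreier character is integral, then the reduction of $\varphi$, scaled to have norm $1$, is a $p$-th power. Indeed, $\varphi=\varphi_0+g^p-g$ with $\varphi_0$ integral.

In case (1), put $\psi=\chi$ and $u=0$. In case (2), put the old point at $t=0$ and let $u=e_i^a-1$. The subcover of degree $p^{i-1}$ is given by a reduced vector $v$ of polynomials in $z$ without constant terms. The remark, applied to one component after another, shows that $v$ is integral. The character of $(v,0)$ has conductor $p(e_{i-1}-1)+1\leq u+1<e_i$. Subtract it from $\chi$ to obtain $\psi$.

In both cases $\psi$ is an integral character of order $p$ whose reduction has conductor $e_i$. It is given by a function
$$
\varphi=\frac{A(z)}{\prod_b(1-x_bz)^{e_i^b-1}},\qquad A(0)=0,\qquad\deg A\leq\mu:=u+\sum_b(e_i^b-1).
$$
Since there are at least two branch points, $\mu+1<e_i$. Adding polynomials $g^p-g$ of degree at most $u$, we may assume that the expansion of $\varphi$ has no term $z^j$ with $p\mid j$ and $j\leq u$.

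The denominator of $\varphi$ reduces to $1$. If $A$ were integral, the reduction of $\psi$ would have conductor at most $\mu+1$, which is too small. So the remark applies, and there is a multiple of $p$ in the interval $(u,\mu]$. This proves (1). In case (2), we have $u\geq p(e_{i-1}-1)$, so $e_i>\mu\geq pe_{i-1}$, that is, $\nu_i(e)<0$.

Suppose that $\nu_i(e^a)=p-1$. Then $p\mid u$, so the conductor of $\psi$ at $0$ is at most $u$, and its conductors add up to less than $e_i$. Its reduction would then have larger genus than $\psi$ itself, which is impossible, as in the proof of Proposition~\ref{deform}.

For the last assertion, take the least $i$ at which two points of $S$ are branched.

\bigskip

\noindent
\textbf{Proof of Theorem~\ref{main} for $p$ odd.}
We have seen that $\A_d$ is connected if $d_1\geq2p-1$. If $d_1\leq3$ and all $N_i\geq p-2$, there is no room for a second point at any level, so $\A_d$ is a single stratum.

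Suppose that we are in neither case. Let $\pi$ be the partition of $d_1$ into twos and at most one three, and let $U$ be the locus of covers whose truncation at level $1$ is $\pi$. The parts of $\pi$ are generic and have total $m=\lceil d_1/2\rceil<p$. By Proposition~\ref{rigid}, applied to the subcovers of degree $p$, they neither split nor meet. So $U$ is open and closed.

Let $i=2$ if $d_1\geq4$, and otherwise let $i$ be the least index with $N_i\leq p-3$. On $U$, the old points of level $i$ are just those of $\pi$. By Proposition~\ref{rigid}(2), the property $\nu_i=p-1$ of such a point is preserved both by specialization and by generization. Hence the locus in $U$ where they all have defect $p-1$ is open and closed.

Put $E=(p-1)\lfloor d_1/2\rfloor-N_i$, so that $E\geq2$. We obtain a truncation in this locus by adding new points, with conductors $2$ or $3$, of total conductor $E$. We obtain one outside it as follows. If $p\nmid E$, give one old point the defect $p-1-E$. If $p\mid E$, give one old point the defect $p-2$ and add new points of total conductor $E-1$. Since $N_j\leq p-1$, both truncations extend to the higher levels in the manner of a standard completion. So $\A_d$ is disconnected.

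\bigskip

\noindent
\textbf{Proof of Theorem~\ref{main} for $p=2$.}
Only $d_1=2$ remains. Let $P$ be the unique point branched at level $1$. If all $N_i\geq0$, then $P$ is the only point and there is a single stratum. Otherwise let $s$ be the least index with $N_s<0$. New points have even conductor. So all generic types have the same truncation at level $s$: the defect $\nu_s(P)\in\{0,1\}$ has the parity of $N_s$, and there is at least one new point, of conductor $2$. If $s=n$, then $\A_d$ is connected by Corollary~\ref{generic}.

Suppose that $N_s$ is even. In a generic type, $P$ and a new point of level $s$ collide up to level $s$, by (b). Since $N_i\leq1$, Proposition~\ref{collide} extends this to a collision at all levels, after minimal families of new points are added. The sum has defect $-2$ at level $s$. So the type is equivalent to a generic one containing $Z_s$, and Proposition~\ref{carry} shows that $\A_d$ is connected.

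Suppose that $N_s$ is odd and $s<n$. In every type $\nu_s(P)$ is odd, hence equal to $1$. By Proposition~\ref{rigid}(2), $P$ never meets another point branched at level $s$. By the same statement at level $s+1$, the condition $\nu_{s+1}(P)=1$ is open and closed. Both values $0$ and $1$ of $\nu_{s+1}(P)$ occur, because a second old point is available to correct the parity. So $\A_d$ is disconnected.

\bigskip

\noindent
\textbf{Proof of Theorem~\ref{two}.}
There are at most $\lfloor d_1/2\rfloor$ old points, each of defect at most $p-1$. So $E\geq0$, and for $E=0$ there is a single type. If $p=2$ and $E>0$, then $N_2<d_1/2$, and we conclude by Claim~\ref{chain}(ii) when $d_1\geq4$ and by Theorem~\ref{main} when $d_1=2$.

Let $p$ be odd. Condition (1) is the hypothesis of Claim~\ref{chain}(ii), so it implies connectedness. If $E=1$, then the first level is $\pi$, there is no new point at level $2$, and exactly one old point has defect $p-2$. This gives a single type if $d_1$ is even or equal to $3$, and two types otherwise. So (2) also implies connectedness.

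Suppose that (1) and (2) both fail. Then there are two types in $U$ for which the points of defect $p-1$ have different multisets of first conductors. For $E=1$ these are the two types just described, and for $E\geq2$ they were constructed in the proof of Theorem~\ref{main}. If $d_1\leq2p-2$, then $U$ is open and closed and this multiset is locally constant on it, so $\A_d$ is disconnected.

Otherwise $\lceil d_1/2\rceil\leq N_2\leq(p-1)\lfloor d_1/2\rfloor$. There is then a type with first level $\pi$, no other points, and $m_a\leq\nu_2(e^a)\leq p-1$ for every $a$. Its points are generic, so they do not split. If several of them met, they would have total $m\geq p$ by Proposition~\ref{rigid}(1). Their sum would then have defect at least $p$, which is impossible. So this stratum is open and closed, and it is not the only one.

\bigskip

The last argument also gives the example announced after Theorem~\ref{large}. Take $r>p$ points with first conductor $2$, and one further level for each set of $p$ of them. At that level, give defect $1$ to the points of the set and $0$ to the others. Then $d_1=2r$ is as large as we like and all $N_i$ equal $p$. Points which meet must be at least $p$ in number, and their sum would have defect $p$ at some level. The stratum is therefore open and closed. Using the same set at every level gives another type, so $\A_d$ is disconnected. For $n\geq3$ and conductors outside the ranges of Theorems~\ref{main} and~\ref{large}, we have no complete criterion.

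\bigskip
\bigskip
\bigskip

\appendix

\noindent
{\bf Appendix: A determinant and two counting arguments.}

\bigskip
\bigskip

Claim~\ref{dom} comes down to the invertibility of a matrix of Hasse--Witt type. We isolate a leading monomial in its determinant, a method used for such matrices in \cite{Bo} and \cite{AS}.

\begin{lemma}
\label{det}
Let $G=\prod_c(t-x_c)^{\mu_c}$, where $0\leq\mu_c\leq p-1$, and suppose that $\deg G\geq(p-1)q$. For general values of the $x_c$, there is no nonzero polynomial $R$ of degree less than $q$ such that $RG\,dt$ is exact.
\end{lemma}

\noindent
Proof: Write $G=\sum G_jt^j$. Exactness requires the coefficients of $t^{pj-1}$ in $RG$ to vanish. So it suffices to show that $\det(G_{pj-l})_{1\leq j,l\leq q}$ is a nonzero polynomial in the $x_c$.

Give the variables distinct positive weights. For $0\leq y\leq\deg G$, the coefficient $G_{\deg G-y}$ has a unique monomial of greatest weight, the product of the $y$ heaviest roots counted with multiplicity. Its coefficient is, up to sign, a binomial coefficient $\binom{\mu_c}{i}$ with $0\leq i\leq\mu_c<p$, which is nonzero. The weight $W(y)$ of this monomial is a concave function of $y$, and it is not affine on any interval of length $p$.

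The entry $(j,l)$ corresponds to $y_{jl}=\deg G-pj+l$. The diagonal values lie in $[0,\deg G]$, so the diagonal term of the determinant is nonzero. Any other nonzero term contains entries $(j,l)$ and $(j',l')$ with $j<j'$ and $l>l'$. Then $y_{jl}-y_{j'l'}>p$. The numbers $y_{jl'}$ and $y_{j'l}$ lie strictly between these two and have the same sum. Exchanging $l$ and $l'$ therefore gives a nonzero term of strictly greater weight. So the heaviest monomial of the diagonal term cannot cancel.

\bigskip

\noindent
\textbf{Proof of Claim~\ref{dom}.}
If $b\in T$ has $e_n^b=p$, rewrite the polar part of $\theta$ at $x_b$ in (\ref{theta}) as $A_b\,dt/(t^p-X_b)$, where $\deg A_b\leq p-2$ and $X_b=x_b^p$. We use $X_b$ and the coefficients of $A_b$ as parameters, which does not change the image of the map. Source and target have the same dimension, so it is enough to find a point at which the differential is injective.

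Take the polar part at $x_b$ to be $dt/(t-x_b)^{e_n^b}$ if $e_n^b<p$, and $dt/(t-x_b)^2$ if $e_n^b=p$. Put $\kappa_b=1$ in the first case and $\kappa_b=2$ in the second. The derivative of $\theta$ with respect to $x_b$, or to $X_b$, is then a nonzero multiple of the exact form $dt/(t-x_b)^{e_n^b+\kappa_b}$. So a nonzero tangent vector gives a nonzero exact form
$$
\dot\theta=\frac{R\,dt}{f_nQ},\qquad Q=\prod_{b\in T}(t-x_b)^{\kappa_b},
$$
where $R$ is a polynomial. Suppose that $\tau_j(\dot\theta)=0$ for all $j\in J$. By exactness the same holds for all $j<\Delta$, so $\deg R<q:=\deg Q$. Multiplying $\dot\theta$ by $(f_{n-1}Q)^p$, we find that $RG\,dt$ is exact, where
$$
G=\prod_{a\in S}(t-x_a)^{\nu_n(e^a)}\prod_{b\in T}(t-x_b)^{(p-1)\kappa_b-e_n^b}.
$$
All exponents lie in $[0,p-1]$, and $\deg G=\nu+(p-1)q$ with $\nu\geq0$. For general positions this contradicts Lemma~\ref{det}.

\bigskip

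We turn to Claim~\ref{chain}. The sharp constant in case (ii) comes from the following inequality.

\begin{lemma}
\label{count}
Let $m_a\in[1,p-1]$ and $\nu_a\in[0,p-1]$ be finitely many integers with $\sum m_a\geq p$. If every set $S$ of indices with $m(S)\geq p$ has $\nu(S)\geq p$, then $2\sum\nu_a\geq\sum(m_a+1)$.
\end{lemma}

\noindent
Proof: Call $a$ \emph{light} if $2\nu_a\leq m_a$, and \emph{heavy} otherwise. The set $L$ of light indices has $m(L)\leq p-1$. Otherwise a minimal subset of $L$ with $m\geq p$ would have $m\leq2p-2$, hence $\nu\leq p-1$.

A heavy index satisfies $2\nu_a\geq m_a+1$. So we may discard heavy indices as long as the total $m$ stays at least $p$. We then have $h\geq1$ heavy indices, and removing any one of them leaves $m\leq p-1$. Let $\mu$ be the least of their $m_a$, and let $H\geq h\mu$ be their sum.

If $h\geq2$, then $m(L)\leq p-1-H+\mu$ gives
$$
\sum(m_a+1)\leq H+h+2m(L)\leq2p-2+h-(h-2)\mu\leq2p\leq2\sum\nu_a .
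$$

Suppose that $h=1$, and let $\nu_0$ be the value of $\nu$ at the heavy index. Put $b=p-\mu$. Every subset of $L$ with $m\geq b$, and in particular $L$ itself, has $\nu\geq p-\nu_0\geq1$. If $|L|>b$, this applies to the $b$ elements of $L$ with least $\nu_a$, and each of the others then has $\nu_a\geq1$. Thus $\sum\nu_a\geq p+\max(0,|L|-b)$, and
$$
2\sum\nu_a\geq2p+|L|-b=p+\mu+|L|\geq\sum(m_a+1).
$$

\bigskip

\noindent
\textbf{Proof of Claim~\ref{chain}(ii).}
By case (i) we may assume $N_2>0$. Let $\Lambda$ be the total conductor of the new points of level $2$, so that the old points have total defect $N_2+\Lambda$. Choose integers $0\leq\nu_a\leq\nu_2(e^a)$, indexed by the old points, with sum $N_2$. Since $2N_2<d_1=\sum(m_a+1)$, Lemma~\ref{count} gives a family $S_1$ with $m(S_1)\geq p$ and $\nu(S_1)\leq p-1$. Then $\nu_2(S_1)\leq p-1+\Lambda$, and we obtain $S_2$ by adding all the new points.

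\bigskip

Case (iii) uses an averaging argument.

\begin{lemma}
\label{circle}
Consider finitely many objects with integer lengths in $[1,c]$, of total length $\Lambda>0$, and with nonnegative weights, of total weight $W$. For every integer $\ell\geq0$, some subset has length at least $\min(\Lambda,\ell-c+1)$ and weight at most $\ell W/\Lambda$.
\end{lemma}

\noindent
Proof: If $\ell\geq\Lambda$, take everything. Otherwise arrange the objects as consecutive arcs in $\mathbf Z/\Lambda\mathbf Z$. Choose an interval of $\ell$ residues at random and select the arcs which begin in it. They cover all but at most $c-1$ of its elements, and their expected weight is $\ell W/\Lambda$.

\bigskip

\noindent
\textbf{Proof of Claim~\ref{chain}(iii).}
Write $N_j^+=\max(N_j,0)$. We prove the following statement by induction on $i$. If the points branched at level $i$ carry nonnegative real weights $w$, of total $|w|$, and
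$$
|w|+\sum_{j=2}^iN_j^+<d_1/4 ,
$$
then the truncation at level $i$ contains a chain with $w(S_i)<p$. The claim is the case $i=n$, $w=0$.

For $i=1$, apply Lemma~\ref{circle} to the lengths $m_a$, with $c=p-1$ and $\ell=2p-2$. Here $\Lambda\geq\lceil d_1/2\rceil\geq p$. So the resulting subset has $m\geq p$ and weight less than $p$.

For $i>1$, let $\Lambda$ and $W$ be the total conductor and the total weight of the new points of level $i$. The old points have total defect $\Lambda+N_i$. Put
$$
\lambda=1\quad\text{if }W\geq\Lambda,\qquad\lambda=\frac{W+N_i^+}{\Lambda+N_i^+}\quad\text{if }W<\Lambda .
$$
In both cases the weights $w+\lambda\nu_i$ on the old points have total at most $|w|+N_i^+$. The induction hypothesis gives a chain ending in a family $S=S_{i-1}$ with
$$
w(S)+\lambda\,\nu_i(S)<p .
$$
If $W\geq\Lambda$, we can take $S_i=S$.

Suppose that $W<\Lambda$. Then $\nu_i(S)\leq\Lambda+p-1$. This is clear if $N_i<p$, and otherwise it follows from $\lambda\geq p/(\Lambda+p)$. Apply Lemma~\ref{circle} to the new points, with their conductors as lengths, $c=p$ and $\ell=\nu_i(S)$. We get a family $T$ of total conductor at least $\nu_i(S)-p+1$ and of weight at most $\nu_i(S)W/\Lambda\leq\lambda\,\nu_i(S)$. Then $S_i=S\cup T$ has the required properties.

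\end{document}
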